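\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}

\title[Rational curves with triple points]
{On curves of degree $d$ with $(d-1)(d-2)/6$ triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even $d$ not divisible by $3$ we construct an irreducible rational
curve of degree $d$ in $\CP^2$ all of whose singularities are ordinary triple
points. This disproves the finiteness conjectures of Dimca, Harbourne, and
Sticlaru. We also construct such a curve of degree $11$, and we show that there
is none when $d\equiv 5$ or $7\pmod 8$.
\end{abstract}

\maketitle

For which $d$ is there an irreducible rational curve of degree $d$ in $\CP^2$
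whose singularities are all ordinary triple points? The number of these points
must be $(d-1)(d-2)/6$, so $d$ is not divisible by $3$. Dimca, Harbourne, and
Sticlaru \cite{DHS} gave examples with $d=4,8$ and excluded $d=5,7$. Orevkov
\cite{O}, answering a question of Ro\'e, found an example with $d=10$. To our
knowledge, no example of higher degree was known.

More generally, \cite{DHS} deals with reduced curves with rational components
whose singular points, infinitely near ones included, are all triple.
Conjecture~1.6 there says that their degree is at most $9$. It is refuted in
\cite{O} by the curve of degree $10$ and by a reducible curve of degree $12$.
These examples leave open \cite[Conjecture~1.3]{DHS}, according to which the
degree is bounded, and its version for irreducible curves
\cite[Conjecture~1.4 with $m=3$, $g=n=0$]{DHS}. We show that both fail. In fact,
for even $d$ the genus formula is the only restriction.

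\begin{prop}\label{even}
{\rm(a).} For every even $d\ge4$ not divisible by $3$ there exists an
irreducible rational curve of degree $d$ in $\CP^2$ with $(d-1)(d-2)/6$ ordinary
triple points and no other singularities.

{\rm(b).} Such curves are obtained as follows. Let $E$ be the elliptic curve
$y^2=x^3+1$, on which $\omega=e^{2\pi i/3}$ acts by $(x,y)\mapsto(\omega x,y)$,
and let $\eps=(0,1)\in E$. Let $\alpha,\beta\in\Z[\omega]$ be non-zero and
coprime, with $3\nmid|\alpha|^2$. For $t\in E$ and $c\in\C\setminus\{0\}$ put
\begin{gather}
 (x,y)=\alpha t,\qquad (\hat u,\hat v)=\beta t+\eps,\qquad
 (u,v)=(c^2\hat u,c^3\hat v),                               \label{xyuv}\\
 f=3x^2u-2yv-y^2,\qquad g=3xu^2-2yv-v^2,\qquad h=yg-vf.      \label{fgh}
\end{gather}
If $c$ lies outside a countable set and $(a_0,\dots,a_3)$ is generic, then the
image of
\begin{equation}\label{param}
 t\mapsto\big(a_3-a_1y-a_2v\;:\;a_0+a_1f+a_2g\;:\;a_0y+a_3f+a_2h\big)
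\end{equation}
is a rational curve of degree $2|\alpha|^2+2|\beta|^2$ all of whose
singularities are ordinary triple points.
\end{prop}

For example, $(\alpha,\beta)=(1,2)$, $(2,1-\omega)$, $(1,3+\omega)$, $(1,3)$
give the degrees $10$, $14$, $16$, $20$. Proposition~\ref{even} is proved in
\S1, where the curves appear as plane sections of ruled surfaces in $\PP^3$.

In \S2, which does not use \S1, we consider odd degrees. Here the answer is
different.

\begin{prop}\label{odd}
{\rm(a).} If $d\equiv5$ or $7\pmod 8$, then there is no irreducible rational
curve of degree $d$ in $\CP^2$ whose singular points, infinitely near ones
included, are all triple.

{\rm(b).} There exists an irreducible rational curve of degree $11$ with $15$
ordinary triple points.
\end{prop}

\begin{rem}
The two propositions answer the question for every $d$ except the odd
$d\ge17$ with $d\equiv1,11,17,19\pmod{24}$. We have not been able to decide these
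cases. Among the degrees $3\le d\le16$, exactly $4,8,10,11,14,16$ occur.
\end{rem}

\begin{rem}
Let $N=(d-1)(d-2)/6$. The expected number of moduli of our curves is $3d-9-N$,
which is negative for $d\ge19$. Their $H$-constant is
$(d^2-9N)/N=-3+(3d-2)/N$. It is less than $-2$ for $d\ge22$ and tends to $-3$.
So they give a positive answer to \cite[Question~1.9]{DHS} (is there an
irreducible curve with $H\le-2$?) in the way suggested there.
\end{rem}

\begin{rem}
The use of the group law on a cubic to force triple points goes back to
Sylvester's orchard configurations. Elliptic curves on $E\times E$ and their
images in the quotient by $\omega$ were used by Roulleau and Urz\'ua \cite{RU}
and by Roulleau \cite{R} to construct arrangements with many multiple points.
The proof of Proposition~\ref{odd}(a) is the argument which Golla \cite{G}
applied to line arrangements (see also \cite{GP}). The gluing in the proof of
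Proposition~\ref{odd}(b) is a simple case of Shustin's version \cite{S} of Viro's
patchworking; we include the details.
\end{rem}

\section{Construction based on ruled surfaces with a triple curve}

\subsection{Three concurrent lines}
Fix $c\ne0$ and consider the affine cubics
\[
   E_1=\{y^2=x^3+1\},\qquad E_2=\{v^2=u^3+c^6\}.
\]
Let $(\xi,\eta,\zeta)$ be affine coordinates in $\PP^3$. To a point $(x,y,u,v)$
of $E_1\times E_2$ we assign the line
\begin{equation}\label{line}
   L(x,y,u,v):\qquad \xi=f-\zeta y,\qquad \eta=g-\zeta v,
\end{equation}
with $f,g$ as in \eqref{fgh}. Up to signs, its Pl\"ucker coordinates are
\begin{equation}\label{pl}
   (1:y:v:f:g:h).
\end{equation}
The meaning of \eqref{line} is the following. Set
\[
 G_{\xi,\eta,\zeta}(X,Y,Z)=Z^2(X+Y)-X^3-c^6Y^3+XY(\xi X+\eta Y+\zeta Z).
\]
By comparing coefficients we see that
\begin{equation}\label{flex}
 (\xi,\eta,\zeta)\in L(x,y,u,v)\iff
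 G_{\xi,\eta,\zeta}(X,Y,yX+vY)=(xX+uY)^3 .
\end{equation}

\begin{lem}\label{three}
Suppose that two lines $y=kx+r$ and $v=ku+s$ of the same slope $k\ne0$ cut $E_1$
and $E_2$ at the points $(x_i,y_i)$ and $(u_i,v_i)$, $i=1,2,3$, respectively.
Then the three lines $L(x_i,y_i,u_i,v_i)$ have a common point, at which
\begin{equation}\label{zeta}
   \zeta=-2(r+s)-k^3+k^{-1}(x_1u_1+x_2u_2+x_3u_3).
\end{equation}
\end{lem}

\begin{proof}
We have $x^3+1-(kx+r)^2=\prod(x-x_i)$ and a similar identity for $E_2$. In
particular,
\begin{equation}\label{sum}
   x_1+x_2+x_3=u_1+u_2+u_3=k^2 .
\end{equation}
Put $W=(Z-rX-sY)/k$ and $M_i=x_iX+u_iY$, and consider the cubic form
\[
   G=W^3-(W-M_1)(W-M_2)(W-M_3).
\]
Then $G(1,0,kx+r)=x^3-\prod(x-x_i)=(kx+r)^2-1$, that is, $G(X,0,Z)=Z^2X-X^3$.
Likewise $G(0,Y,Z)=Z^2Y-c^6Y^3$. Hence $G=G_{\xi,\eta,\zeta}$ for some
$(\xi,\eta,\zeta)$. For $Z=y_iX+v_iY$ we have $W=M_i$ and so $G=M_i^3$. By
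\eqref{flex}, the point $(\xi,\eta,\zeta)$ lies on all three lines. Finally,
by \eqref{sum},
\[
   G=k^2(X+Y)W^2-(M_1M_2+M_1M_3+M_2M_3)W+M_1M_2M_3 .
\]
The coefficient of $XYZ$ is $-2(r+s)-k^{-1}\sum_{i\ne j}x_iu_j$, which equals
\eqref{zeta}.
\end{proof}

\begin{rem}
By \eqref{flex}, $L$ is a pencil of plane cubics with a common inflectional
tangent. Lemma~\ref{three} reflects the fact that a line through two flexes
passes through a third one. These tangents lift to lines on the singular cubic
threefold $W^3=G_{0,0,0}(X,Y,Z)+XYU$. Their description by pairs of points is a
variant of the classical description of lines on a nodal cubic threefold
\cite{CG}.
\end{rem}

\subsection{The ruled surface}\label{ruled}
Let $\alpha,\beta$ be as in Proposition~\ref{even}(b), and let
$n=|\alpha|^2+|\beta|^2$. The fixed points of $\omega$ on $E$ are $0$ (the point
at infinity) and $\pm\eps$, and $3\eps=0$. Since $\alpha$ and $\beta$ are
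coprime, the map
\[
   \iota:E\to E\times E,\qquad \iota(t)=(\alpha t,\beta t+\eps),
\]
is an embedding. It commutes with $\omega$. The poles of $x,y$ and those of $u,v$
(see \eqref{xyuv}) form the sets of torsion points
\[
   A=\{t\mid\alpha t=0\},\qquad B=\{t\mid\beta t+\eps=0\},
\]
which have $|\alpha|^2$ and $|\beta|^2$ elements. They are disjoint, because a
common point would give $\alpha\eps=0$, whereas $1-\omega$ does not divide
$\alpha$.

Let $L(t)$ be the line \eqref{line} defined by \eqref{xyuv}. The functions
\eqref{pl} are $\omega$-invariant, so $L$ extends to a morphism from
$E/\langle\omega\rangle\cong\PP^1$ to the Grassmannian of lines in $\PP^3$.

\begin{lem}\label{emb}
For all but finitely many $c$, this morphism is an embedding of Pl\"ucker degree
$2n$, and some two of the lines $L(t)$ are skew.
\end{lem}

\begin{proof}
The ring of regular functions on $E\setminus(A\cup B)$ is generated by $x,y,u,v$.
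Its subring of $\omega$-invariants is generated by $y,v,x^3,x^2u,xu^2,u^3$, hence
by $y,v,f,g$. So $L$ is an embedding on
$(E\setminus(A\cup B))/\langle\omega\rangle$.

Let $t_0\in A$ and let $s$ be a local coordinate on $E$ centered at $t_0$. Here
$u,v$ are regular, while $x,y$ have poles of orders $2,3$. From \eqref{fgh} we
get
\begin{equation}\label{exp}
 f=-y^2\big(1+O(s^2)\big),\qquad g=O(s^{-3}),\qquad
 \frac hf=v-3u^2\,\frac xy+O(s^2).
\end{equation}
Thus $L(t_0)=(0:0:0:1:0:v(t_0))$, and the first Pl\"ucker coordinate vanishes at
$t_0$ to order $6$. The exchange of $(x,y)$ with $(u,v)$ exchanges $f$ with $g$
and changes the sign of $h$. So for $t_0\in B$ we get
$L(t_0)=(0:0:0:0:1:-y(t_0))$, with the same order of vanishing. Therefore the
degree is $6n$ on $E$ and $2n$ on $E/\langle\omega\rangle$.

If $t,t'\in A$ and $v(t)=v(t')$, then $\iota(t')=\omega^j\iota(t)$ for some $j$,
whence $t'=\omega^jt$. The same holds for $B$ and $y$. So the morphism is
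injective.

Let us check that it is an immersion at $t_0\in A$. If $\omega t_0=t_0$, then
$y/f$, which vanishes to order $3$ on $E$, is a local coordinate on the quotient.
If $\omega t_0\ne t_0$, then $\beta t_0+\eps$ is not fixed by $\omega$, so
$\hat u(t_0)\ne0$. By \eqref{exp}, the derivative of $h/f$ at $t_0$ is then
$\gamma_1c^3+\gamma_2c^4$, where the $\gamma_i$ do not depend on $c$ and
$\gamma_2\ne0$. It vanishes for at most one $c\ne0$. For $t_0\in B$ we use $v/g$
and $h/g$ in the same way; the derivative of $h/g$ has the form
$\gamma_1+\gamma_2/c$ with $\gamma_2\ne0$.

Finally, two lines \eqref{line} meet if and only if
$(f-f')(v-v')-(g-g')(y-y')=0$. Divide the left hand side by $y'^2$ and let $t'$
tend to $t_0\in A$. The limit is $v(t)+v(t_0)$, which is not identically zero.
\end{proof}

\subsection{Triple points on a ruling}
We now find $n-1$ points on $L(t_1)$ to which Lemma~\ref{three} applies.

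\begin{lem}\label{count}
Let $t_1\in E$ be a non-torsion point. For all but finitely many $c$, the line
$L(t_1)$ contains $n-1$ distinct points each of which lies on at least two other
lines $L(t)$.
\end{lem}

\begin{proof}
Let $T\cong\PP^1$ be the curve of unordered pairs $\{t_2,t_3\}$ with
$t_1+t_2+t_3=0$. We write $x_i=x(t_i)$, and so on. The three points $\alpha t_i$
are collinear. Since $3\eps=0$, so are the three points $\beta t_i+\eps$. The
slopes $k$ and $\hat k$ of these two lines are rational functions on $T$.

If $z_1\in E$ is a non-torsion point, then the slope of the chord $z_1z_2$ is a
function of $z_2$ of degree $2$, with simple poles at $0,-z_1$ and simple zeros
at $\omega z_1,\omega^2z_1$. Hence all zeros and poles of $k$ and $\hat k$ are
simple. With a suitable numbering of the pair, they are as follows:
\[
\begin{array}{c|c|c}
        & \text{poles} & \text{zeros}\\ \hline
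 k      & t_2\in A     & \alpha(t_2-\omega t_1)=0\\
 \hat k & t_2\in B     & \beta(t_2-\omega t_1)=0
\end{array}
\]
Modulo torsion, $(t_2,t_3)$ equals $(0,-t_1)$ at a pole and
$(\omega t_1,\omega^2t_1)$ at a zero, and these four classes are distinct. So the
numbering is unique, and a pole of one function is never a zero of the other.
There are no common poles because $A\cap B=\varnothing$. The only common zero is
$t_2=\omega t_1$ because $\alpha,\beta$ are coprime. Consequently
\[
   \varphi=k/\hat k
\]
has degree $n-1$ and its zeros are simple. They are the $|\beta|^2$ poles of
$\hat k$ and $|\alpha|^2-1$ of the zeros of $k$.

The line through the points $(u_i,v_i)$ has slope $c\hat k$. This equals $k$ when
$\varphi=c$, and then \eqref{zeta} reads $\zeta=\psi-2(y_1+v_1)$, where
\[
  \psi=2k(x_1+u_1)-k^3+k^{-1}\sum x_iu_i,\qquad u_i=\varphi^2\hat u_i .
\]
This formula defines a rational function $\psi$ on $T$ which does not depend on
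$c$, and \eqref{sum} holds identically. Let us evaluate $\psi$ at the zeros of
$\varphi$.

At a common zero of $\varphi$ and $k$, all $x_i,\hat u_i$ are finite and
$\varphi^2/k=0$. Hence $\psi=0$.

At a pole of $\hat k$ we have $t_2\in B$. Here $k\ne0,\infty$, the $x_i$ are
finite, and $u_1=u_3=0$. By \eqref{sum} we have $u_2=k^2$ and
\[
   \psi=2kx_1-k^3+kx_2=k(x_1-x_3)=y(t_1)-y(-t_1-t_2).
\]
Note that $y(t)=y(t')$ only if $\alpha t'=\omega^j\alpha t$ for some $j$. Since
$(1+\omega^j)t_1$ is non-torsion, the above value of $\psi$ is non-zero. Suppose
that $t_2,t_2'\in B$ give the same value. Then
$\alpha(t_1+t_2')=\omega^j\alpha(t_1+t_2)$, and $\omega^j=1$ because $t_1$ is
non-torsion. So both $\alpha$ and $\beta$ annihilate $t_2-t_2'$, whence
$t_2=t_2'$.

Thus, at a pole of $\hat k$, the map $(\varphi,\psi):T\to\PP^1\times\PP^1$ is an
immersion and takes a value which it takes nowhere else. Therefore this map is
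birational onto its image. So, for all but finitely many $c$, the set
$\varphi^{-1}(c)$ consists of $n-1$ pairs with distinct values of $\psi$. After
excluding finitely many further $c$, we may assume that Lemma~\ref{emb} applies
and that, for each of these pairs, $k\ne0,\infty$ and $t_1,t_2,t_3$ lie in
distinct $\omega$-orbits outside $A\cup B$. Lemma~\ref{three} then gives $n-1$
points $L(t_1)\cap L(t_2)\cap L(t_3)$ with distinct coordinates $\zeta$.
\end{proof}

\subsection{A generic plane section}
The next lemma shows that the intersections found above are the only ones and
that they are transverse.

\begin{lem}\label{section}
Let $\tau\mapsto L_\tau$ be an embedding of $\PP^1$ of Pl\"ucker degree $2n$ into
the Grassmannian of lines in $\PP^3$, such that some two of the lines are skew.
Suppose that
\begin{itemize}
\item[$(*)$] $L_\tau$ contains $n-1$ distinct points each of which lies on at
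least two other lines of the family
\end{itemize}
for infinitely many $\tau$. Then, for a generic plane $\Pi$, the map
$\tau\mapsto L_\tau\cap\Pi$ is birational onto a curve of degree $2n$ all of
whose singularities are ordinary triple points.
\end{lem}

\begin{proof}
Locally, let $L_\tau$ be spanned by vectors $p(\tau),q(\tau)\in\C^4$. The lines
$L_\tau$ and $L_\sigma$ meet if and only if
\[
   \Delta(\tau,\sigma)=\det\big(p(\tau),q(\tau),p(\sigma),q(\sigma)\big)
\]
vanishes. This is the local expression of a non-zero form of bidegree $(2n,2n)$.
Call $L_\tau$ \emph{regular} if $(*)$ holds and $\Delta(\tau,\cdot)\not\equiv0$.
Condition $(*)$ is constructible, so all but finitely many lines are regular.

Let $L_\tau$ be regular. By $(*)$, the form $\Delta(\tau,\cdot)$ has $2n-2$
distinct zeros $\sigma\ne\tau$. Also
\[
  \Delta(\tau,\sigma)=(\sigma-\tau)^2\det(p,q,\dot p,\dot q)(\tau)
                      +O\big((\sigma-\tau)^3\big).
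\]
This accounts for all $2n$ zeros. Hence:
\begin{itemize}
\item[(i)] each point of $L_\tau$ lies on exactly one or exactly three lines of
the family, and only $n-1$ points lie on three;
\item[(ii)] $\det(p,q,\dot p,\dot q)(\tau)\ne0$;
\item[(iii)] the zeros $\sigma\ne\tau$ are simple.
\end{itemize}

Consider the projection $\nu:\{(\sigma,P)\mid P\in L_\sigma\}\to\PP^3$. It is an
immersion at $P=[\lambda p+\mu q]$ if and only if
$\lambda\dot p+\mu\dot q\notin\langle p,q\rangle$. By (ii) this holds along every
regular line. On any other line it fails at one point at most, since the family
is immersed in the Grassmannian. So $\nu$ is an immersion outside a finite set.
Let $S\subset\PP^3$ consist of the image of this set and of the points which lie
on two non-regular lines. Then $S$ is finite.

Let $D$ be the set of points which lie on more than one line. By (i),
$\dim D\le1$. A point $P\in D\setminus S$ lies on exactly three lines, at most
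one of which is non-regular. So near $P$ the image of $\nu$ consists of three
smooth sheets. Let $L_\tau$ and $L_\sigma$ be two of the three lines, with
$L_\tau$ regular. Choose the frames so that $p(\tau)=p(\sigma)$ represents $P$.
By (iii),
\[
  0\ne\partial_\sigma\Delta(\tau,\sigma)
   =\det\big(p(\tau),q(\tau),\dot p(\sigma),q(\sigma)\big).
\]
The tangent plane at $P$ to the sheet containing $L_\sigma$ is spanned by
$p(\sigma),\dot p(\sigma),q(\sigma)$, so it does not contain $L_\tau$. Thus the
three sheets are pairwise transverse.

A generic plane $\Pi$ avoids $S$, contains none of the lines, and meets the
closure of $D$ transversally at finitely many smooth points. The coordinates of
$L_\tau\cap\Pi$ are linear forms in the Pl\"ucker coordinates without a common
zero, so the map $\tau\mapsto L_\tau\cap\Pi$ has degree $2n$. It is an immersion,
because a plane tangent to a sheet contains a line of the family. It is injective
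over the complement of $D$. At a point of $D\cap\Pi$ its image has three smooth
branches. They are pairwise transverse, since any two of the sheets meet
transversally along $D$, and $D$ is transverse to $\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}(b)]
Choose a countably infinite set of non-torsion points $t_1\in E$. If $c$ lies
outside a countable set, then Lemma~\ref{emb} applies, and Lemma~\ref{three}
applies to all these $t_1$. So the family $L$ satisfies the hypotheses of
Lemma~\ref{section}. If $\Pi$ is the plane $a_0+a_1\xi+a_2\eta+a_3\zeta=0$ with
projective coordinates $(1:-\zeta:\xi)$, then $L(t)\cap\Pi$ is given by
\eqref{param}.
\end{proof}

\subsection{The choice of $\alpha$ and $\beta$}
Proposition~\ref{even}(a) follows from part (b), the genus formula, and the
following standard fact.

\begin{lem}
Every integer $n\ge2$ not divisible by $3$ equals $|\alpha|^2+|\beta|^2$ for some
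non-zero coprime $\alpha,\beta\in\Z[\omega]$ with $3\nmid|\alpha|^2$.
\end{lem}

\begin{proof}
The affine conic $a^2-ab+b^2=-1$ has a smooth point modulo each prime $p\ne3$.
For $p=2$ take $(1,0)$. For $p>3$ the binary form is non-degenerate, so it
represents all non-zero residues. By Hensel's lemma and the Chinese remainder
theorem, there are $\gamma\in\Z[\omega]$ and $m\in\Z$ with $nm-|\gamma|^2=1$.
Consider the positive definite Hermitian form on $\Z[\omega]^2$ with Gram matrix
$\left(\begin{smallmatrix}n&\gamma\\ \bar\gamma&m\end{smallmatrix}\right)$.

Complete a shortest non-zero vector to a basis, and let $n',\gamma',m'$ be the
entries of the new Gram matrix. Every complex number is within $1/\sqrt3$ of
$\Z[\omega]$. So, after adding a multiple of the first basis vector to the
second, we have $|\gamma'|^2\le n'^2/3$. As $m'\ge n'$, we get
$1=n'm'-|\gamma'|^2\ge\frac23n'^2$. Hence $n'=1$, $\gamma'=0$, $m'=1$.

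Let $(\alpha,\beta)$ be the coordinates of the first vector of the old basis in
this orthonormal basis. They are coprime and $|\alpha|^2+|\beta|^2=n$. Both are
non-zero because $n\ge2$. Since $3\nmid n$, we may order them so that
$3\nmid|\alpha|^2$.
\end{proof}

\section{Curves of odd degree}

\subsection{A congruence}
We use the theorem of Kervaire and Milnor \cite{KM}: \emph{if a smoothly embedded
$2$-sphere in a closed oriented smooth $4$-manifold is dual modulo $2$ to $w_2$,
then its self-intersection is congruent to the signature modulo $16$}.

Let $C$ be an irreducible rational curve of odd degree $d$ with $N$ singular
points, infinitely near ones included, all of them triple. Then $6N=(d-1)(d-2)$.
Blow up these points. The strict transform of $C$ is a smooth sphere in the class
$d\ell-3\sum e_i$, where $\ell,e_1,\dots,e_N$ is the usual orthogonal basis. All
the coefficients are odd, so this class is dual to $w_2$. Hence
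$d^2-9N\equiv1-N\pmod{16}$, and therefore
\[
   (d-1)(11-d)=3(d^2-1-8N)\equiv0\pmod{16}.
\]
One of the numbers $d-1$ and $d-11$ is $2$ modulo $4$, so the other is divisible
by $8$. Thus $d\equiv1$ or $3\pmod8$, which proves Proposition~\ref{odd}(a).

\subsection{An auxiliary curve}\label{aux}
From now on $(x:y:z)$ are coordinates in $\PP^2$. Let $P$ be an ordinary triple
point of a curve $F=0$, and let $\mathfrak m$ be the maximal ideal of the local
ring at $P$. The Tjurina ideal of $F$ at $P$ is spanned by $\mathfrak m^3$ and
the two partial derivatives of the cubic part of $F$. So the Tjurina algebra
$\mathcal T_P$ has dimension $4$.

Let $V$ be a linear space of forms of degree $\deg F$. We say that a set of
ordinary triple points of $F$ is \emph{independent with respect to $V$} if the map
$V\to\bigoplus_P\mathcal T_P$ is onto. This has the following meaning. The
condition that a form in $F+V$ has a triple point near $P$ is the vanishing of a
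$2$-jet. These are six equations on the form and on the position of the point.
Independence says that the system of all these equations has surjective
differential.

We call a reduced curve of degree $k$ \emph{good} if all its singularities are
ordinary triple points, and they are independent with respect to the space of all
forms of degree $k$.

Let $k=2j-1$, and let $rq_1q_2$ be a form of degree $k$ in $x,y$ without multiple
roots, where $\deg r=j$. The forms $q_i$ may be constant. There are forms $p_i$
of degree $\deg q_i+1$ such that
\[
   p_1q_2-p_2q_1=r .
\]
Indeed, the left hand side defines a linear map $\C^{j+3}\to\C^{j+1}$ with
two-dimensional kernel. The forms $p_i$ and $q_i$ are coprime, because $r$ and
$q_i$ are. Put
\begin{equation}\label{H}
   H=r\,(q_1z+p_1)(q_2z+p_2)=rq_1q_2\,z^2+H_{k+1}z+H_{k+2}.
\end{equation}

\begin{lem}\label{outer}
Outside $O=(0:0:1)$, the singularities of the curve $H=0$ are $j$ ordinary triple
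points. They are independent with respect to the space of forms $az+b$, where
$a,b$ are forms in $x,y$ of degrees $k+1$ and $k+2$.
\end{lem}

\begin{proof}
Outside $O$ the curve consists of the $j$ lines $r=0$ and the two graphs
$z=-p_i/q_i$. The graphs meet exactly over the roots of $r$. Put $q=q_1q_2$ and
$p=p_1q_2+p_2q_1$; these forms are coprime. With $w=z+p/(2q)$ we have
\[
   H=rq\Big(w^2-\frac{r^2}{4q^2}\Big).
\]
Let $s$ be an affine coordinate on the $(x:y)$-line centered at a root of $r$. In
the coordinates $(s,w)$ the cubic part of $H$ is proportional to
$s(w^2-\gamma s^2)$ with $\gamma\ne0$. So we have an ordinary triple point, and
its Tjurina ideal is spanned by $\mathfrak m^3$, $sw$, and $w^2-3\gamma s^2$.

Suppose that $az+b=aw+(2qb-pa)/(2q)$ belongs to all $j$ Tjurina ideals. It has no
term $w^2$, so $r$ divides $a$ and $r^3$ divides $2qb-pa$. Then $a=ra'$, $b=rb'$,
and, by comparing degrees, $2qb'-pa'=\lambda r^2$ with a constant $\lambda$. The
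solutions with $\lambda=0$ are $(a',b')=(2lq,lp)$, where $l$ is a linear form.
So the map to $\bigoplus\mathcal T_P\cong\C^{4j}$ has kernel of dimension at most
$3$. Its source has dimension $4j+3$, hence it is onto.
\end{proof}

\subsection{Raising the degree by two}

\begin{lem}\label{glue}
Let $C=\{F=0\}$ be a good curve of degree $k=2j-1$ with $N$ triple points,
transverse to the line $z=0$. Write $F(x,y,0)=rq_1q_2$ with $\deg r=j$. Then there
is a good curve $C'$ of degree $k+2$ with $N+j$ triple points. Topologically, the
normalization of $C'$ is obtained from that of $C$ by adding two spheres
$S_1,S_2$ and joining each of the points $\{q_i=z=0\}$ to $S_i$ by a tube.
\end{lem}

\begin{proof}
With $H$ as in \eqref{H}, put
\begin{align*}
 \Phi_\delta&=H_{k+2}+H_{k+1}z+z^2F(x,y,\delta z),\\
 \Psi_\delta&=\delta^2H_{k+2}+\delta H_{k+1}z+z^2F(x,y,z).
\end{align*}
Then $\Phi_0=H$ and $\Psi_0=z^2F$. For $\delta\ne0$ we have
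$\Psi_\delta=\delta^2\Phi_\delta(x,y,z/\delta)$, so the two forms define the same
curve in different coordinates.

Now let the coefficients of $F,H_{k+1},H_{k+2}$ vary. We require that
$\Psi_\delta$ has triple points near the $N$ triple points of $C$, and that
$\Phi_\delta$ has triple points near the $j$ points of Lemma~\ref{outer}. The
unknowns are the coefficients and the positions of the points. For $\delta=0$ the
first group of equations involves only $F$ and the first $N$ points. It has
surjective differential since $C$ is good. By Lemma~\ref{outer}, the second group
has surjective differential with respect to the remaining unknowns. By the
implicit function theorem, for small $\delta\ne0$ the system has a solution close
to the initial one, and its differential there is still surjective. Let $C'$ be
the curve $\Phi_\delta=0$ for this solution.

To describe $C'$, normalize the coordinates by $|x|^2+|y|^2=1$ and fix a large
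$R$. In the region $R\le|z|\le1/(R|\delta|)$ we have
$z^{-2}\Phi_\delta=F(x,y,0)+O(1/R)$ uniformly in $\delta$. The roots of
$F(x,y,0)$ are simple, so in this region $C'$ consists of $k$ disjoint smooth
annuli, one for each root. In the region $|z|\le R$ it is a small perturbation of
the curve $H=0$. In the region $|\delta z|\ge1/R$, which includes $O$, it becomes
a small perturbation of $C$ after rescaling $z$. In the last two regions all the
triple points persist. They remain ordinary, and no other singular point appears
near them, by the semicontinuity of the Milnor number.

Thus $C'$ has exactly $N+j$ singular points, and it is good. Its normalization is
obtained by joining the normalizations of $C$ and of $H=0$ by $k$ tubes. The tube
corresponding to a root of $q_i$ ends on the rational curve $q_iz+p_i=0$, which
gives the sphere $S_i$. Each line $r=0$ is a sphere attached by a single tube, so
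it does not change the topology.
\end{proof}

\subsection{The curve of degree 11}
A line is a good curve. Starting with it, we apply Lemma~\ref{glue} five times,
each time taking a generic line for $z=0$. This line meets every component. In
the first four steps we take $q_2=1$ and put the $j-1$ roots of $q_1$ on distinct
components of $C$. Then the number of components changes by $2-(j-1)$, and we
obtain the following good curves:
\[
\begin{array}{l|ccccc}
 \text{degree}        &1&3&5&7&9\\ \hline
 \text{components}    &1&3&4&4&3\\
 \text{triple points} &0&1&3&6&10
\end{array}
\]
In the last step $j=5$ and $\deg q_1q_2=4$. We let $q_1$ have one root on each of
the three components, and we let $q_2$ have one further root. Then the
normalization of $C'$ is connected. So $C'$ is an irreducible curve of degree $11$
with $15$ ordinary triple points, and its genus is $45-3\cdot15=0$. This proves
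Proposition~\ref{odd}(b).

\begin{thebibliography}{9}

\bibitem{CG} C.~H.~Clemens, P.~A.~Griffiths,
\emph{The intermediate Jacobian of the cubic threefold},
Ann. of Math. \textbf{95} (1972), 281--356.

\bibitem{DHS} A.~Dimca, B.~Harbourne, G.~Sticlaru,
\emph{On the Bounded Negativity Conjecture and singular plane curves},
arXiv:2101.07187.

\bibitem{G} M.~Golla,
\emph{On line arrangements with odd multiplicities}, arXiv:2403.17260.

\bibitem{GP} M.~Golla, P.~Pokora,
\emph{Topological inequalities for conic-line arrangements with some prescribed
singularities}, arXiv:2610.12192.

\bibitem{KM} M.~Kervaire, J.~Milnor,
\emph{On $2$-spheres in $4$-manifolds},
Proc. Nat. Acad. Sci. USA \textbf{47} (1961), 1651--1657.

\bibitem{O} S.~Yu.~Orevkov,
\emph{On curves of degree $10$ with $12$ triple points}, arXiv:2601.07809.

\bibitem{R} X.~Roulleau,
\emph{Bounded negativity, Miyaoka--Sakai inequality and elliptic curve
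configurations}, arXiv:1411.6996.

\bibitem{RU} X.~Roulleau, G.~Urz\'ua,
\emph{Chern slopes of simply connected complex surfaces of general type are dense
in $[2,3]$}, Ann. of Math. \textbf{182} (2015), 287--306.

\bibitem{S} E.~Shustin,
\emph{Gluing of singular and critical points},
Topology \textbf{37} (1998), 195--217.

\end{thebibliography}

\end{document}
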